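# Pólya's theorem in a decreasing environment: a phase transition in the contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study random walk on $\mathbb Z^d$ among deterministic conductances that lie in $[1,K]$ and decrease in time. If $K$ is close to $1$, the walk is recurrent for $d=2$ and transient for $d\ge3$, however the changes are scheduled. If $K$ is large, there is such an environment on $\mathbb Z^2$ in which the walk is almost surely transient, and nearly ballistic along a subsequence. The decreasing case of a conjecture of Amir, Benjamini, Gurel-Gurevich and Kozma is therefore false on the square lattice, but true there below a threshold.

## 1. Introduction

A *decreasing environment of contrast $K$* is a deterministic sequence of conductances on the edges of $\mathbb Z^d$ with
$$K\ge c_0(e)\ge c_1(e)\ge\dots\ge1 .$$
Put $\pi_t(x)=\sum_{y\sim x}c_t(x,y)$. From time $t$ to $t+1$, the walk $X$ moves according to $P_t(x,y)=c_t(x,y)/\pi_t(x)$.

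Amir, Benjamini, Gurel-Gurevich and Kozma [1, Conjecture 7.1] conjectured that bounded monotone changes, chosen in advance, preserve recurrence and transience. Huang and Kumagai [6] also expected this for monotone uniformly elliptic conductances. For the walk above, the prediction is Pólya's dichotomy for every $K$.

### Previous results

- Li and Park [7] proved the conjecture for *increasing* conductances on all networks, and Moumeni [9] gave a second proof.
- Li and Park also disproved both decreasing statements on networks constructed for the purpose. One example has bounded ratio $c_0/c_\infty$, is recurrent at each fixed time, and has a walk that is transient with probability at least $1-\delta$. These theorems do not decide the lattice case.
- The positive results that allow decreasing conductances on $\mathbb Z^d$ restrict the schedule. For lazy walks, Dembo, Huang, Morris and Peres [2] prove transience for $d\ge3$ when $\sum_t\sup_x\log(\pi_t(x)/\pi_{t+1}(x))<\infty$. The heat kernel bounds of Dembo, Huang and Zheng [3] need this sum to be bounded over dyadic time intervals. Park and Ray [10] assume summable changes of resistance.

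### New results

**Theorem A.** For each $d\ge2$ there are $K_d>1$ and $C<\infty$ such that, in every decreasing environment of contrast $K_d$ and from every starting point:

1. $\mathbb E|X_n-X_0|\le C\sqrt n$;
2. if $d\ge3$, the expected number of visits to each vertex is at most $C$;
3. if $d=2$, almost surely every vertex is visited infinitely often.

**Theorem B.** For every $\gamma\in(0,1/2)$ there is a decreasing environment of finite contrast on $\mathbb Z^2$ in which, almost surely, the walk from the origin visits every vertex finitely often and
$$\limsup_{t\to\infty}|X_t|/t^{1-\gamma}=\infty .$$

Thus the supremum of the contrasts that force recurrence on $\mathbb Z^2$ lies strictly between $1$ and $\infty$. We do not decide whether a large contrast can produce recurrence when $d\ge3$.

### Method

Theorem A adapts the approach of Peres, Sousi and Steif [11] to dynamical percolation. They view the walk as a sample from a volume-biased evolving set [4, 8], and restart the set at the walker when necessary. They use the walk to show that there are enough good times, at which isoperimetry makes the set grow.

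In a decreasing environment the volume-biased set loses mass. We interpret this loss as a *reset*, at which the set collapses to the walker's position. The good times are the long stretches without a reset. For small contrast we show that these stretches govern the walk.

Theorem B is a separate multiscale construction. It builds reliable components out of unreliable ones, in the spirit of von Neumann and of Gács [5].

Throughout, $P$ is the simple random walk operator and $\mathbb P_{s,x}$ is the law of the walk started from $x$ at time $s$.

## 2. Evolving sets with resets

In Sections 2–4, $K=e^\varepsilon\le2$. Constants depend only on $d$ unless indicated.

When the walk arrives at $y$ at time $t+1$, declare a *reset* with probability $\delta_t(y)=1-\pi_{t+1}(y)/\pi_t(y)$, using independent randomness. Resets do not affect the walk. By monotonicity,
$$\sum_t\delta_t(y)\le\varepsilon\quad\text{for every }y.\tag{1}$$
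Under $\mathbb P_{s,x}$, let $\sigma\in\{1,2,\dots,\infty\}$ be the time elapsed until the first reset. Put $R_{t,s}=P_{t-1}\cdots P_s$. Since
$$\pi_t(x)P_t(x,y)(1-\delta_t(y))=\pi_{t+1}(y)P_t(y,x),$$
we have
$$\mathbb P_{s,x}(X_t=y,\ \sigma>t-s)=\frac{\pi_t(y)}{\pi_s(x)}R_{t,s}(y,x).\tag{2}$$
Replacing $\sigma>t-s$ by $\sigma\ge t-s$ increases the left side by a factor at most $2$.

Define the evolving set by $S_s=\{x\}$ and $S_{t+1}=\{y:P_t1_{S_t}(y)\ge U_{t+1}\}$, with independent uniform variables $U_t\in(0,1)$. By induction, $\mathbb P(y\in S_t)=R_{t,s}(y,x)$. So (2) says that, until the first reset, $X_t$ is a $\pi_t$-distributed sample from the evolving set biased by $\pi_t(S_t)/\pi_s(x)$.

**Lemma 1.** For $n\ge1$, $R_{s+n,s}(y,x)\le Cn^{-d/2}e^{-|x-y|/\sqrt n}$.

For lazy walks, bounds of this kind appear in [2, 3]. The moment recursion below follows [2, 8], and the weighted estimate is of Davies–Gaffney type.

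*Proof.* **On-diagonal bound.** Let $M_t=\pi_t(S_t)$ and $M'=\pi_t(S_{t+1})\ge M_{t+1}$. Given $S_t\neq\emptyset$, the variable $M'$ has mean $M_t$ and is at most $4dM_t$.

By the Loomis–Whitney inequality, in some coordinate direction at least $|S_t|^{1-1/d}$ lines meet $S_t$. On each such line, the site $y$ just beyond the last point of $S_t$ has one neighbour in $S_t$ and one outside. Hence $P_t1_{S_t}(y)\in[\frac1{4d},1-\frac1{4d}]$. Comparing $U_{t+1}\le\frac1{4d}$ with $U_{t+1}>1-\frac1{4d}$ gives $\operatorname{Var}(M'\mid S_t)\ge cM_t^{2-2/d}$.

If $f$ is increasing and $-f''$ is positive and decreasing, Taylor's formula now gives
$$\mathbb E[f(M_{t+1})\mid S_t]\le f(M_t)-c\,|f''(4dM_t)|\,M_t^{2-2/d}\qquad(S_t\ne\emptyset).\tag{3}$$
Fix $0<\alpha<1$ and put $z_n=\mathbb EM_{s+n}^\alpha$. By (3), Hölder's inequality and $\mathbb EM_t\le4d$,
$$z_{n+1}\le z_n-c_\alpha\mathbb E[M_{s+n}^{\alpha-2/d};M_{s+n}>0]\le z_n-c'_\alpha z_n^{1+2/(d(1-\alpha))}.$$
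Hence $z_n\le C_\alpha n^{-(1-\alpha)d/2}$.

If $d\ge3$, take $\alpha=2/d$ and sum the first inequality over $[n,2n)$. This gives $n\,\mathbb P(S_{s+2n}\ne\emptyset)\le Cn^{1-d/2}$.

If $d=2$, take $f(v)=v\log(1+n/v)\le\sqrt{nv}$, for which $|f''(v)|=n^2/(v(v+n)^2)$. The case $\alpha=1/2$ gives $\mathbb Ef(M_{s+n})\le C$. So (3) yields $\sum_{n\le k<2n}\mathbb P(0<M_{s+k}\le n)\le C$. Also $\mathbb P(M_t>n)\le8/n$.

In both cases $R_{s+n,s}(y,x)\le\mathbb P(S_{s+n}\ne\emptyset)\le Cn^{-d/2}$. The rows and columns of $R_{s+n,s}$ have sums at most $2$, so their $\ell^2$ norms are at most $Cn^{-d/4}$.

**Off-diagonal bound.** Let $\psi$ be $\lambda$-Lipschitz with $\lambda\le1$. Put
$$\Theta_t(y)=\sum_xc_t(x,y)e^{\psi(x)+\psi(y)}.$$
This weight decreases in $t$ and is comparable to $e^{2\psi}$. By Cauchy–Schwarz,
$$\Theta_t(y)\,(P_tf(y))^2\le P_te^{\psi}(y)\,P_te^{-\psi}(y)\sum_xc_t(x,y)e^{\psi(x)+\psi(y)}f(x)^2 .$$
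The prefactor is at most $\cosh2\lambda\le e^{2\lambda^2}$. Summing over $y$ and iterating gives
$$\|e^\psi R_{t,s}e^{-\psi}\|_{2\to2}\le Ce^{\lambda^2(t-s)}.$$

Let $f_n=R_{s+n,s}(\cdot,x)$ and $F(n)=n^{d/4}\|e^{|\cdot-x|/\sqrt n}f_n\|_2$. For $n\ge4$ and $k=\lfloor n/4\rfloor$,
$$\|e^{|\cdot-x|/\sqrt n}f_n\|_2\le C\|e^{|\cdot-x|/\sqrt n}f_k\|_2\le C\|f_k\|_2^{1/2}\|e^{|\cdot-x|/\sqrt k}f_k\|_2^{1/2}.$$
Thus $F(n)\le C\sqrt{F(k)}$, and $F$ is uniformly bounded. The transposed argument gives the same bound for rows. Split the time interval in half and apply Cauchy–Schwarz. ∎

Write $\mu(n)=\mathbb P_{s,x}(\sigma>n)$, suppressing the dependence on $(s,x)$.

**Lemma 2.** If $\varepsilon$ is small enough, then $\mu(1)\ge1/2$ and, for $1\le k\le n$,
$$\mu(k)\le C(n/k)^{1/4}\mu(n),\tag{4}$$
$$\mathbb P_{s,x}(X_{s+n}=y,\ \sigma\ge n)\le C\mu(n)\,n^{-d/2}e^{-|y-x|/(2\sqrt n)},\tag{5}$$
$$\mathbb P_{s,x}(X_{s+\sigma}=y,\ n\le\sigma<2n)\le C\varepsilon\,\mu(n)\,n^{-d/2}e^{-|y-x|/(3\sqrt n)}.\tag{6}$$

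*Proof.* Suppose the walk is at $z$ after $\lfloor n/2\rfloor$ steps and has not been reset. By Lemma 1, its first reset occurs at $y$ at elapsed time $u\in(n,2n]$ with probability at most
$$Cn^{-d/2}e^{-|y-z|/\sqrt{2n}}\,\delta_{s+u-1}(y).$$
Sum first over $u$, using (1), and then over $y$. This gives
$$\mu(n)-\mu(2n)\le C_1\varepsilon\,\mu(\lfloor n/2\rfloor).$$
Since $\mu(0)=1$ and $\mu(1)\ge1-\varepsilon$, induction along powers of two gives $\mu(2n)\ge(1-2C_1\varepsilon)\mu(n)\ge2^{-1/4}\mu(n)$. This proves (4).

Let $G(n)=\mathbb E_{s,x}[e^{|X_{s+n}-x|/(2\sqrt n)}\mid\sigma>n]$. The Markov property after $\lfloor n/4\rfloor$ steps, Lemma 1, (4) and Jensen's inequality give $G(n)\le C\sqrt{G(\lfloor n/4\rfloor)}$ for $n\ge4$. So $G$ is bounded. The Markov property after $\lfloor n/2\rfloor$ steps and Lemma 1 now give (5). Finally, (5) and (1) give (6). ∎

Cut the path at its resets into *excursions*. Call an excursion *$n$-long* if its duration, possibly infinite, exceeds $n$.

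**Lemma 3.** Under $\mathbb P_{s,x}$, an $n$-long excursion occurs almost surely. The starting time $\tau$ of the first one satisfies
$$\mathbb E(\tau-s)\le Cn,\qquad \mathbb E|X_\tau-x|\le C\sqrt n .$$
Moreover, $\mathbb E|X_{s+n}-x|\le C\sqrt n$.

*Proof.* Summing (4)–(6) over dyadic scales gives, for every $(s,x)$,
$$\mathbb E[\sigma\wedge n]\le Cn\,\mu(n),\qquad \mathbb E|X_{s+\sigma\wedge n}-x|\le C\sqrt n\,\mu(n).\tag{7}$$
Let $\mu_i$ be the conditional probability that excursion $i$ is $n$-long, given its start. Let $I$ be the index of the first $n$-long excursion. By (4), $\mu_i\ge cn^{-1/4}$. Hence $I<\infty$ almost surely, and $\sum_i\mathbb E[\mu_i;I\ge i]=1$. Summing (7) over $i\le I$ proves the first two bounds.

For the last bound, apply (7) to each excursion with $n$ replaced by the time remaining until $s+n$. The corresponding factors $\mu_i$ again have expected sum at most $1$, since only one excursion covers time $s+n$. ∎

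This proves Theorem A(1).

## 3. Transience for $d\ge3$

Let $\phi(y)=(1+|y|)^{-1/2}$. Fix $(s,x)$, and put $\rho=1+|x|$ and $k_r(y)=r^{-d}e^{-|y-x|/(3r)}$. Then
$$\sum_yk_r(y)\phi(y)\le Cr^{-1/2}\quad(r\ge1),\qquad \sum_yk_r(y)|\phi(y)-\phi(x)|\le C\frac r\rho\,\phi(x)\quad(1\le r\le\rho).$$
For the first bound, split the sum at $|y|=r$. For the second, use the gradient of $\phi$ when $|y-x|\le\rho/2$, and use $k_r\le C(r/\rho)k_{2\rho}$ elsewhere.

Let $N$ be a power of two in $[\rho^2,2\rho^2)$. By (6) and (4), with $n$ running over powers of two,
$$\begin{aligned}\mathbb E[\phi(X_{s+\sigma});\sigma<\infty]-\phi(x)&\le C\varepsilon\sum_{n<N}\mu(n)\frac{\sqrt n}\rho\phi(x)+C\varepsilon\sum_{n\ge N}\mu(n)n^{-1/4}-\mathbb P(\sigma\ge N)\phi(x)\\&\le-(1-C\varepsilon)\mu(N)\phi(x).\end{aligned}$$
For small $\varepsilon$ this is at most $-c/\rho$, because $\mu(N)\ge c\rho^{-1/2}$. By telescoping, the starting points $Z_i$ of the excursions satisfy
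$$\mathbb E\sum_i(1+|Z_i|)^{-1}\le C.$$
By Lemma 1, an excursion from $z$ makes at most $C(1+|z|)^{2-d}\le C(1+|z|)^{-1}$ visits to $0$ in expectation. Since the origin is arbitrary, Theorem A(2) follows. ∎

## 4. Recurrence for $d=2$

**Lemma 4.** For each $A$ there is $c_A>0$ such that the following holds when $\varepsilon$ is small and $n$ is large, depending on $A$. If $|x|\le A\sqrt n$, $4n\le t-s\le5n$ and $t-s\equiv|x|_1\pmod 2$, then
$$\mathbb P_{s,x}(X_t=0,\ \sigma>t-s)\ge c_A\,\mu(n)/n .$$

*Proof.* Write $\|\cdot\|$ for the unweighted $\ell^2$ norm, $\|\cdot\|_u$ for the norm of $\ell^2(\pi_u)$, and $\nabla$ for the edge gradient. The norms $\|\cdot\|_u$ decrease in $u$. Since $c_u\ge1$ and $(1-\lambda)(1+\lambda)^2\le2(1-\lambda^2)$ on $[-1,1]$, the spectral theorem gives
$$\|\nabla(I+P_u)P_u^jf\|^2\le2\big(\|f\|_u^2-\|P_uf\|_u^2\big),\qquad j=0,1.\tag{8}$$

**Step 1: a time at which the density is regular.** Let $f_u=R_{u,s}(\cdot,x)/\mu(n)$. For $n\le u-s\le2n$, Lemma 2 shows that $\|f_u\|\le Cn^{-1/2}$ and that $f_u$ has mass at least $c$ within distance $C\sqrt n$ of $x$.

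By telescoping, some $v\in[s+n,s+2n)$ has $\|f_v\|_v^2-\|P_vf_v\|_v^2\le Cn^{-2}$. Shift time so that $v=0$, and put $h=(I+P_0)f_0$. By (8), $\|\nabla h\|\le C/n$.

**Step 2: comparison with simple random walk.** Let $\Delta=P-I$, fix $\theta\in(0,1)$, and put $h_k=P^ke^{\theta n\Delta}h$ for $0\le k\le4n$. The spectral theorem gives
$$\|h_0-h\|\le C\sqrt{\theta/n},\quad\|\nabla h_k\|\le\frac Cn,\quad\|\Delta h_k\|\le\frac{C_\theta}{n^{3/2}},\quad\|\nabla\Delta h_k\|\le\frac{C_\theta}{n^2}.$$
In particular, summing increments, $\|\max_k|\nabla h_k|\|\le C_\theta/n$.

The error $e_k=R_{k,0}h_0-h_k$ satisfies $e_0=0$ and
$$e_{k+1}=P_ke_k+g_k+(4/\pi_k-1)\Delta h_k,\qquad g_k(y)=\sum_{z\sim y}\frac{c_k(y,z)-1}{\pi_k(y)}\big(h_k(z)-h_k(y)\big).$$
We have $\|g_k\|\le C\varepsilon/n$. Summation by parts gives $|\langle g_k,f\rangle_k|\le C\varepsilon n^{-1}\|\nabla f\|$.

Each coefficient $(c_k-1)/\pi_k$ has size and total variation in $k$ at most $C\varepsilon$. By Cauchy–Schwarz in $k$,
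$$\sum_{k<4n}\|g_{k+1}-g_k\|\le C\varepsilon\sqrt n\,\big\|\max_k|\nabla h_k|\big\|+C\varepsilon\sum_{k<4n}\|\nabla\Delta h_k\|\le C_\theta\varepsilon n^{-1/2}.$$
To handle periodicity, set $\tilde e_k=e_k-g_k/2$. Then
$$\tilde e_{k+1}=P_k\tilde e_k+\tfrac12(I+P_k)g_k+r_k,\qquad\sum_{k<4n}\|r_k\|\le C_\theta\varepsilon n^{-1/2}.$$
By self-adjointness and (8),
$$\begin{aligned}\|P_k\tilde e_k+\tfrac12(I+P_k)g_k\|_k^2&\le\|P_k\tilde e_k\|_k^2+\frac{C\varepsilon}n\|\nabla(I+P_k)P_k\tilde e_k\|+\frac{C\varepsilon^2}{n^2}\\&\le\|\tilde e_k\|_k^2+\frac{C\varepsilon^2}{n^2}.\end{aligned}$$
Iterating gives $\|e_k\|\le C_\theta\varepsilon n^{-1/2}$. Therefore
$$\|R_{k,0}h-h_k\|\le(C\sqrt\theta+C_\theta\varepsilon)\,n^{-1/2}.\tag{9}$$

**Step 3: evaluation at the origin.** In shifted time, $k=t-n$ lies in $[n,3n]$. By Lemma 1, the probability vector $R_{t,k}(0,\cdot)$ has norm at most $Cn^{-1/2}$ and has half its mass within distance $C\sqrt n$ of $0$.

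On that ball, the local central limit theorem gives $h_k\ge c'_A/n$ for large $n$, with $c'_A$ independent of $\theta$. By (9),
$$R_{t,0}h(0)\ge\big(c'_A/2-C\sqrt\theta-C_\theta\varepsilon\big)/n .$$
Choose $\theta$ small, and then $\varepsilon$ small. By parity, $R_{t,0}h(0)=f_t(0)$, and (2) finishes the proof. ∎

*Proof of Theorem A(3).* Start from $(s,x)$ with $|x|\le A\sqrt n$. Count the visits to $0$ during $[s+4n,s+5n]$ that precede the first reset. By Lemma 4 the mean count is at least $c_A\mu(n)/3$. By Lemma 1 and the strong Markov property, its mean given that it is positive is at most $C\log n$. So, conditionally on being $n$-long, such an excursion visits $0$ within $5n$ steps with probability at least $c''_A/\log n$.

By Lemma 3 there is an absolute integer $A_0$ with two properties, valid for every $(s,x)$:

- $\mathbb P_{s,x}(|X_t|\le A_0\sqrt t)\ge1/2$ for all large $t$;
- with probability at least $1/2$, the first $n$-long excursion starts within time $A_0n$ and distance $A_0\sqrt n$ of $(s,x)$.

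Take $A=2A_0$, $t_k=(A_0+6)^k$ and $E_k=\{|X_{t_k}|\le A_0\sqrt{t_k}\}$. Apply the above with $s=n=t_k$. On $E_k$, the conditional probability of a visit to $0$ in $(t_k,t_{k+1}]$ is at least $c/k$.

By the reverse Fatou lemma applied to $(\log J)^{-1}\sum_{k\le J}1_{E_k}/k$, the series $\sum_k1_{E_k}/k$ diverges with probability at least $1/2$, given any finite past. By Lévy's zero–one law it diverges almost surely. The conditional Borel–Cantelli lemma gives infinitely many visits to $0$, and the origin is arbitrary. ∎

## 5. Ridges

We turn to Theorem B. Write $z=(x,y)$ for sites of $\mathbb Z^2$, and $X=(X^1,X^2)$.

We specify *heights* $a_t:\mathbb Z^2\to[1,H]$, non-increasing in $t$, and set
$$c_t(z,z')=a_{t+1}(z)\,a_{t+1}(z').$$
The contrast is $H^2$. The walk chooses a neighbour with probability proportional to $a_{t+1}$, so for any function $u$,
$$\mathbb E\Big[\frac{u(X_{t+1})}{a_{t+1}(X_{t+1})}\,\Big|\,X_t=z\Big]=\frac{Pu(z)}{Pa_{t+1}(z)}.\tag{10}$$
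Since this step does not use $a_t$, we may also lower heights instantaneously between steps. Our heights will be random, but chosen without reference to the walk. Fubini's theorem gives a deterministic example at the end.

A site is *high* if its height is at least $\sqrt H$, and is *ground* if its height is $1$. For closed $F\subset\mathbb R^2$, the *ridge* over $F$ at scale $w$ is
$$[F]_w(z)=\max\Big\{1,\ H\big(1-\operatorname{dist}(z,F)^2/w^2\big)_+^2\Big\}.$$

**Lemma 5.** For $V\ge1$ put $q_0=1/(512(V+1))$. There is $C_V$ such that the following holds for $w\ge C_V$. Let $|\zeta'-\zeta|\le V/w$, $q=1-|z-\zeta|^2/w^2>0$ and $g=(1-|\cdot-\zeta'|^2/w^2)_+^2$. Then
$$Pg(z)\ge q^2+\frac1{128w^2}\ \text{ if }q\le q_0,\qquad\text{and always}\qquad\frac1{Pg(z)}\le\frac{1-w^{-2}}{q^2}+\frac{C_V}{w^2}.$$

*Proof.* For a unit coordinate vector $e$,
$$g(z+e)=\big(b-2e\cdot(z-\zeta')/w^2\big)_+^2,$$
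where $b$ does not depend on $e$ and $b\ge q-\kappa$, with $\kappa=(2V+2)/w^2$. Convexity gives $Pg(z)\ge(q-\kappa)_+^2$. This proves the second claim when $q>q_0$.

If $q\le q_0$, then in one coordinate direction $2|e\cdot(z-\zeta')|/w^2\ge h:=1/(2w)$. For large $w$ we have $b\ge-h/2$, and therefore
$$\tfrac12\big[(b+h)_+^2+(b-h)_+^2\big]\ge b_+^2+h^2/8 .$$
Averaging with the other direction gives $Pg(z)\ge q^2-2q\kappa+1/(64w^2)$, which implies the first claim. It follows that $Pg(z)\ge q^2(1+2w^{-2})$, which gives the second. ∎

Fix $V$, and assume $w\ge C_V$ and $H\ge q_0^{-4}$. We use three estimates repeatedly.

**Holding.** Call a step from $z$ *gentle at scale $w$* if $a_t(z)=[F]_w(z)>1$ and $a_{t+1}\ge[F']_w$, where every point of $F$ is within $V/w$ of $F'$. Put $\Psi_t=H/a_t(X_t)$. By (10) and Lemma 5, a gentle step satisfies
$$\mathbb E[\Psi_{t+1}\mid\text{past}]\le(1-w^{-2})\Psi_t+C_Vw^{-2}.\tag{11}$$
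On the ground $\Psi=H$. By optional stopping, the probability of going from a high site to the ground in at most $T$ steps, all gentle at scales at least $w$, is at most
$$H^{-1/2}+C_VT/(Hw^2).$$

**Capture.** In the static landscape $a=[F]_w$, start with $|y|<h$, where $h$ is an integer. The expected time to reach a high site or the lines $|y|=h$ is at most $2h^2+128w^2$.

To see this, consider
$$f=(h^2-y^2)/a+64w^2(1-a/H).$$
Note that $\mathbb E_za(X_1)=P(a^2)(z)/Pa(z)\ge Pa(z)$. At a ground site, (10) shows that the first term of $f$ decreases in mean by at least $1/2$, and the second does not increase. If $1<a<\sqrt H$, Lemma 5 gives $Pa\ge a+H/(128w^2)$. Then the first term does not increase in mean, and the second decreases by at least $1/2$. Optional stopping gives the claim.

**Buffers.** Suppose that for $T$ steps the heights do not depend on $x$ in the strip $\alpha\le x\le\alpha+s$, with $\alpha,s$ integers. A walk starting on one side reaches the other side in this time with probability at most $T/s^2$.

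Indeed, for a crossing from the left, $(X^1-\alpha)_+^2$ increases in mean by at most $1$ per step until the crossing. We call such a strip a *buffer*. The same bound holds with the coordinates exchanged.

## 6. Conveyors

Let $B_w(D)$ be the ridge at scale $w$ over $[D,\infty)\times[-w,w]$, and let $A=1602$. The constants $p>0$ and $\Lambda$ are chosen below.

A *$(w,D)$-conveyor* is a random non-increasing sequence of heights that goes from $B_w(0)$ to $B_w(D)$ in $Aw^2$ steps and has the following property. From every point of the *input zone*
$$[\Lambda w,\,D-\Lambda w]\times[-5w,5w],$$
with probability at least $p$ the walk stays in the *window* $\{x\le D+\Lambda w,\ |y|\le10w\}$ and ends at a high site.

By monotonicity, a conveyor changes heights only in $[-w,D]\times[-2w,2w]$. Its guarantee remains valid in any landscape that agrees with it on the window and the adjacent sites.

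### Warm-up

Every conveyor we build begins by waiting for $1600w^2$ steps.

First consider the ridge over $\mathbb R\times[-w,w]$, and start with $|y|\le5w$. Away from $0$, the process $|X^2|$ steps down with probability at least $1/4$, and is at least as likely to step down as up. So it hits $0$ before $10w$ with probability at least $1/2$. Until it hits one of these values, $|y|(20w-|y|)$ has drift at most $-1/4$. The mean time to do so is therefore at most $400w^2$.

Thus, with probability at least $1/4$, the walk hits $y=0$ within the waiting period and before reaching $|y|=10w$. It then moves as a simple random walk while $|y|\le w/2$, and stays there for the remaining time with probability bounded below. Fix an absolute constant $p>0$ so that this whole event has probability at least $20p$.

Now start in the input zone of $B_w(0)$, with $\Lambda$ large. By the buffer estimate, with probability at least $19p$ the walk stays in $|y|\le10w$ and ends the warm-up in
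$$[\Lambda w/2,\,D-\Lambda w/2]\times[-w/2,w/2].\tag{12}$$
Crossing the buffer $[D,D+\Lambda w]$ at any stage has probability at most $A/\Lambda^2\le p/2$. It therefore suffices to design the last $2w^2$ steps so that:

> **(∗)** From every point of (12), with probability at least $1/10$ the walk stays in $|y|\le10w$ and ends at a high site.

**Proposition 6.** Given $\gamma\in(0,1/2)$, there are integers $L\ge100$, $N\ge L^{2-\gamma}$, $\Lambda$, $w_0$ and $H$ with the following property. Put
$$w_n=L^nw_0,\qquad D_n=4\Lambda LN^nw_0 .$$
A $(w_n,D)$-conveyor exists for every $n\ge0$ and every integer $0\le D\le D_n$.

The point is that $H$ does not depend on $n$, while the length grows much faster than the width.

*Proof.* Choose the constants in this order:

1. $L$ large, $N=\lceil L^{2-\gamma}\rceil$ and $m=\lceil\log^2L\rceil$;
2. $\Lambda$ even and large in terms of $L$;
3. $V=4\Lambda L$ and an even $w_0\ge C_V$;
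4. $H$ large in terms of all of these.

If $D<2\Lambda w_n$, the input zone is empty and there is nothing to prove.

**Base case.** After the warm-up, slide the left end of the ridge from $0$ to $D$ at constant speed in $w_0^2$ steps. Then wait $w_0^2$ steps. All steps off the ground are gentle, and initially $\Psi=1$. By (11), the walk avoids the ground and ends high with probability at least $1-(1+2C_V)H^{-1/2}$. This gives (∗).

**Inductive step.** Write $w=w_n$, $w'=Lw$ and $s=\Lambda w$, and let $2\Lambda w'\le D\le D_{n+1}$. Put
$$u_j=4(m+1-j)s\quad(0\le j\le m+1),\qquad y_j=20(m+j)w\quad(1\le j\le m).$$
Our choices ensure $w'\le s$ and $u_0+2s\le\Lambda w'/4$.

*Forks.* A *fork* of length $\ell\in[\Lambda w',D_n]$ is the union of:

- the *tines* $[u_j,\ell]\times[\pm y_j-w,\pm y_j+w]$, for $1\le j\le m$;
- the crossbar $\{\ell\}\times[-y_m,y_m]$;
- the handle $[\ell,\ell+u_0]\times\{0\}$, whose right endpoint is the *tip*.

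A fork carries its ridge at scale $w$. We *operate* it in three stages.

1. For $j=1,\dots,m$, perform round $j$. Wait $10^4m^2w^2$ steps, and then run fresh, independent $(w,\ell-2u_j)$-conveyors on the two $j$th tines. This shortens them to *stubs* over $[\ell-u_j,\ell]$.
2. Retract what remains to the tip in $w^2$ steps. To do so, keep the points within path distance $r$ of the tip, and decrease $r$ linearly from $\Lambda Lw$ to $0$. All steps off the ground are gentle during this stage.
3. Erase the ridge over the tip.

The idea is that a walk dropped by one pair of conveyors is still enclosed by the next pair of tines, and so gets another chance.

*Layout.* Choose $\xi\in\{0,D_n/4\}$ uniformly. Divide $[0,D-u_0]$ at the points of
$$\big(\xi+\tfrac12D_n\mathbb Z\big)\cap[D_n/4,\ D-u_0-D_n/4].$$
This gives at most $2N+2$ intervals, called *columns*, with lengths in $[\Lambda w',D_n]$.

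Independently, choose a uniform integer translate of $100mw\,\mathbb Z$. Its points with $|y|\le w'-50mw$ are the *axes*. For each column and each axis, place a translated fork whose interval $[0,\ell]\times\{0\}$ is that column on that axis.

Each tip then lies at the point $(u_0,0)$ in the coordinates of the next fork. The tips of the last column lie on the line $x=D$. Ridges over different forks are separated by ground.

After the warm-up at scale $w'$, lower the heights to the maximum of $B_{w'}(D)$ and the ridges over the forks. We call this step the *carving*. It is allowed because all forks lie in $[0,\infty)\times[-w',w']$. Only the forks of the last column meet the non-ground part of $B_{w'}(D)$.

Operate the columns from left to right, with all forks of a column operated simultaneously. This takes at most $CNm^3w^2\le w'^2$ steps and leaves exactly $B_{w'}(D)$. Wait for the remaining time, which is at least $w'^2$ steps.

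Consider a walk in the rectangle (12), with $w'$ in place of $w$. With probability at least $1/2$ it is at horizontal distance at least $u_0+2s$ from all column endpoints. Independently, with probability at least $2/5$ it is within $20mw$ of an axis. If both hold, call it *well placed*. It remains to prove the conclusion of (∗) with probability at least $1/2$ for a well placed walk.

*Passage through one fork.* Use the coordinates of the fork. The walk enters it at a time $t_0$ in one of two ways:

- it is well placed there at the carving;
- it is within $w$ of $(u_0,0)$ when the previous column is erased.

Let $t_j$ be the starting time of the $j$th conveyors, and let $t_{m+1}$ be the starting time of the retraction. Call the walk *secured* once it has been at a high site of a stub of this fork by time $t_{m+1}$. Define three kinds of *mishap*.

**(a)** For some $1\le j\le m+1$, $X^1$ leaves $J_j=[u_j+s,\ell-u_j-s]$ during $[t_0,t_j]$.

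**(b)** For some $j\le m$, during $[t_0,t_j]$ the walk visits a high site of a $j$th tine and afterwards touches the ground.

**(c)** The walk is secured and afterwards touches the ground by the end of the retraction.

For $j\ge2$, the strips $[u_j+s,u_j+2s]$ and $[\ell-u_j-2s,\ell-u_j-s]$ enclose $J_{j-1}$ and are buffers during $[t_{j-1},t_j]$. For $j=1$, the same strips serve if the walk entered from the previous tip. If it entered at the carving, use the strips with index $0$, since earlier columns affect only $x\le u_0+w$. Hence (a) has probability at most $CmL^2/\Lambda^2$.

Until (a) occurs, the walk cannot reach the crossbar before the retraction. Up to then it cannot leave an idle tine or a stub without touching the ground. So all steps in the descents (b) and (c) are gentle, and the holding estimate applies. The total probability of a mishap is at most
$$\eta=Cm\big(L^2/\Lambda^2+H^{-1/2}+C_VL^2/H\big).$$

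Suppose that at the start of round $j$ the walk is not secured and no mishap has occurred. There are two cases.

- It has already visited a high site of a $j$th tine. Barring a mishap, it is still on that tine's ridge at time $t_j$.
- It has not. Then $|X^2|<y_j$, because the lines $|y|=y_j$ are high over $J_j$. The capture estimate gives mean time at most $3400m^2w^2$. So with probability at least $1/2$, during the wait the walk suffers (a) or reaches a high site with $|y|\le y_j$. Such a site belongs to a stub or to a $j$th tine. In the latter event the first case applies.

A walk on the ridge of a $j$th tine at time $t_j$, with $X^1\in J_j$, is in the input zone of that conveyor. No other ridge meets the conveyor's window or its adjacent sites. So the conveyor secures the walk with probability at least $p$.

Each round therefore secures the walk or produces a mishap with conditional probability at least $p/2$. It follows that the walk is secured, with no mishap, with probability at least $1-(1-p/2)^m-\eta$. In any column but the last, it then ends the retraction within $w$ of the tip, and so enters the next fork.

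*Conclusion.* Our choice of constants makes
$$(2N+2)\big((1-p/2)^m+\eta\big)\le1/100 .$$
So a well placed walk passes through all remaining columns in this way with probability at least $0.99$.

Once it is secured in the last column, apply (11) until the end of the retraction. Then apply (11) at scale $w'$ during the final wait. Stop at mishap (a), if it occurs. Touching the ground in the final wait has probability $O(H^{-1/2})$. The expectation of the final value of $\Psi$, on the event of no such stop and no contact with the ground, is at most
$$e^{-1}(\sqrt H+C_VL^2)+C_V .$$
By Markov's inequality, for large $H$ the additional probability of not ending high is at most $0.4$.

Finally, all heights are $1$ for $|y|\ge2w'$. By the buffer estimate, leaving $|y|\le10w'$ during these $2w'^2$ steps has probability at most $1/16$. Since $0.01+0.4+1/16<1/2$, (∗) holds. ∎

## 7. Proof of Theorem B

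A conveyor succeeds only with probability $p$, so we run conveyors in blocks of repeated attempts. For $k\ge k_0$, with $k_0$ large, put
$$n_k=\lfloor(1+\gamma)^k\rfloor,\qquad j_k=\lfloor k^{1/3}\rfloor,\qquad r_k=\lfloor D_{n_k}/(20j_k)\rfloor .$$
Block $k$ consists of attempts $i=1,\dots,j_k$. Attempt $(k,i)$ has scale $w=w_{n_k+ij_k}$ and uses the ridge at that scale over
$$[-4ir_k,\infty)\times[3w,5w].$$
These ridges occupy disjoint strips $2w<y<6w$. The initial heights are their maximum.

Perform the attempts in lexicographic order, without pauses. In attempt $(k,i)$, put $\rho_i=10(j_k+1-i)r_k$ and choose $\beta\in\{\rho_i,\rho_i+2r_k\}$ uniformly. Run a fresh conveyor that moves the left end of the ridge to $\beta$, and then erase the ridge. The length is at most $D_{n_k}$, so Proposition 6 applies. No other remaining ridge comes near the window.

Block $k$ ends at a deterministic time $T_k=L^{(2+o(1))n_k}$, whereas $r_k=N^{(1+o(1))n_k}$. Since $2-\gamma$ exceeds both $2/(1+\gamma)$ and $1+\gamma$, for large $k$ we have
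$$T_{k-1}\le r_k,\qquad T_k/r_k^2\le e^{-k},\qquad j_kr_k\le r_{k+1}.$$
Also $\Lambda w\le r_k$ for every scale $w$ used in blocks $k$ and $k+1$.

### The walk ends each block far away

Consider three exceptional events for attempt $(k,i)$.

1. *It starts with $|X^2|>w$.* The strips $w/2\le|y|\le w$ have been flat so far, and the elapsed time is at most $2Aw^2L^{-2j_k}$. The probability is at most $CL^{-2j_k}$.
2. *It starts with $X^1<-(4i-1)r_k$.* The block starts with $|X^1|\le T_{k-1}\le r_k$. The strip $[-(4i-1)r_k,-(4i-2)r_k]$ is a buffer from then until this attempt. The probability is at most $e^{-k}$.
3. *It ends with $X^1\ge\rho_i-r_k$, but the block ends with $X^1<\rho_i-2r_k$.* The strip between these values is a buffer for the rest of the block. The probability is at most $e^{-k}$.

Suppose neither of the first two events occurs. With probability at least $1/2$, the choice of $\beta$ gives $|X^1-\beta|\ge r_k$.

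- If $X^1\le\beta-r_k$, the walk is in the input zone. It ends with $X^1\ge\beta-w$ with probability at least $p$.
- If $X^1\ge\beta+r_k$, the buffer $[\beta,\beta+r_k]$ keeps it to the right of $\beta$ with probability at least $1-e^{-k}\ge p$.

So the attempt ends with $X^1\ge\rho_i-r_k$ with conditional probability at least $p/2$. Consequently,
$$\mathbb P(X^1_{T_k}<r_k)\le(1-p/2)^{j_k}+Cj_k\big(L^{-2j_k}+e^{-k}\big).$$
This is summable, so almost surely $X^1_{T_k}\ge r_k$ for all large $k$. Since $r_k/T_k^{1-\gamma}\to\infty$, the displacement claim follows.

### The walk is transient

Fix a vertex $o$ and put $w_*=w_{n_k}$. Throughout block $k$, the heights equal $1$ in the disc of radius $2w_*$ about the origin. Suppose the block starts with $X^1\ge r_{k-1}$, so that the walk is at distance at least $w_*$ from the origin.

For large $k$, any visit to $o$ occurs during a *crossing*: a piece of path that starts on entering the disc of radius $w_*/2$ and ends on leaving the disc of radius $w_*$. Crossings are simple random walk paths. Given the past, each one visits $o$ with probability at most $C/\log w_*$, and lasts at least $cw_*^2$ steps with probability at least $1/2$.

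The expected number of crossings begun in the block is therefore at most $CT_k/w_*^2\le CL^{2j_k^2}$. So the probability that the block starts with $X^1\ge r_{k-1}$ and contains a visit to $o$ is at most
$$CL^{2j_k^2}/n_k\le CL^{2k^{2/3}}(1+\gamma)^{-k}.$$
This is summable. By Borel–Cantelli, almost surely every vertex is visited finitely often.

Both conclusions hold almost surely under the joint law of the heights and the walk. By Fubini's theorem they hold almost surely for almost every fixed realization of the heights. Any such realization gives a deterministic decreasing environment of contrast $H^2$. ∎
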